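\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exe}{Example}[section]
\newtheorem{obs}{Remark}[section]

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Universality and Hardness in the Lifting Bifurcation Problem on Feed-Forward Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A bifurcation on a coupled cell network can have branches that do not come from a given quotient only if its center subspace is larger than that of the quotient. For feed-forward networks and steady-state bifurcations associated with the internal dynamics, Soares showed that the converse may hold or fail according to the vector of linear coupling coefficients. We determine how the answer can depend on this vector. If the coefficients have one sign, every backward connected feed-forward lift that enlarges the center subspace has new branches. Up to sets of arbitrarily small measure, this is the only restriction: any set of directions containing those of one sign is the region of new branches of some lift. That lift can be taken to split a single cell, in any prescribed layer after the first. The approximation cannot be made exact, even for regions bounded by rational hyperplanes. With two types of input, the nonzero coupling ratios at which the answer can change form a dense set of negative algebraic units. Finally, deciding whether a lift has new branches is NP-hard for each generic system with coefficients of both signs, and deciding whether it has them for all generic systems is $\Pi_2^p$-hard.

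\medskip\noindent
\textit{Mathematics subject classification:} 37G10; 34D06; 68Q17
\end{abstract}

\section{Introduction}

In the theory of coupled cell networks of \cite{SGP03,GST05}, each balanced coloring of a network defines a synchrony subspace that is invariant for all admissible systems. On this subspace the dynamics is that of a smaller network, the quotient, of which the original network is a lift. The lifting bifurcation problem, posed in \cite{ADGL09} and studied also in \cite{M14}, is to decide whether the lift has bifurcation branches other than those of the quotient. We call such branches new. They can exist only if the lift enlarges the center subspace.

We work with layered feed-forward networks having $k$ types of input and one-dimensional cells. A fully synchronous equilibrium of such a network can bifurcate through two eigenvalues, the valency and the internal dynamics. The lifting problem for the valency is treated in \cite{S18,ADS19}, and we consider the internal dynamics. The branches in this case were computed by Rink and Sanders \cite{RS13} for chains, by Soares \cite{S18} for layered networks, and by von der Gracht, Nijholt and Rink \cite{GNR22} for networks whose only cycles are self-loops. The last two papers show that different regions of the space of Taylor coefficients can carry different sets of branches.

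The closest results to ours are those of \cite{S18}. Write $a\in\R^k$ for the vector of derivatives of the cell function with respect to its inputs. Soares found two classes of lifts that have new branches for every generic system \cite[Propositions 6.3 and 6.4]{S18}. For backward connected lifts inside an intermediate layer, he proved that there are new branches if the entries of $a$ have one sign \cite[Proposition 6.5]{S18}. For certain lifts he also gave sign conditions on sums and differences of these entries that exclude new branches \cite[Propositions 6.6 and 6.7]{S18}. This leaves two questions, which to our knowledge have not been answered. For which sets of vectors $a$ can a lift have new branches? Is there a usable necessary and sufficient condition?

Our main result, Theorem~\ref{teo:univ}, concerns the first question. Prescribe the answers ``yes'' and ``no'' on two disjoint compact sets of directions that avoid the hyperplanes $a_i=0$ and $a_i+a_{i'}=0$. If no vector of one sign is assigned ``no'', then some backward connected lift realizes the prescription. This lift splits a single cell, and we may choose both its layer (after the first) and the increase in dimension of the center subspace. Together with Proposition~\ref{prop:onesign}, this characterizes the limits in measure of the regions of new branches (Corollary~\ref{coro:measure}). One might hope that every semialgebraic region defined over $\mathbb{Q}$ and containing the vectors of one sign occurs exactly. Proposition~\ref{prop:units} disproves this by an arithmetic obstruction.

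As for the second question, Corollary~\ref{coro:crit} gives an exact criterion that involves an exponential search. Theorem~\ref{teo:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time criterion exists for any fixed generic system with couplings of both signs. The same is true for recognizing the lifts that have new branches for all generic systems.

Sections~\ref{sec:ffn} and \ref{sec:ffs} fix the notation for networks and systems. In Section~\ref{sec:bif} we make the genericity conditions explicit and describe the branches. Section~\ref{sec:circ} constructs lifts that evaluate nested square roots, and Section~\ref{sec:lbp} applies them to the lifting bifurcation problem.

\section{Feed-forward networks and their lifts}\label{sec:ffn}

We use the setting of \cite{S18}. A \emph{network} is a finite set of cells $C$ with maps $\sigma_1,\dots,\sigma_k:C\to C$. The cell $\sigma_i(c)$ is the \emph{input of type $i$} of $c$. The network is \emph{backward connected} if all its cells are images of one cell under compositions of the $\sigma_i$.

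\begin{defi}
A \emph{feed-forward network (FFN)} is a network partitioned into layers $C_0,\dots,C_m$ such that each $\sigma_i$ fixes $C_0$ pointwise and maps $C_j$ into $C_{j-1}$ for $j\geq1$, and each cell outside $C_m$ is an input of a cell in the next layer.
\end{defi}

Thus an FFN is backward connected exactly when $|C_m|=1$.

An equivalence relation $\bowtie$ on the cells of a network $L$ is a \emph{balanced coloring} if $c\bowtie c'$ implies $\sigma_i(c)\bowtie\sigma_i(c')$ for all $i$. The classes then form the \emph{quotient} $N=L/{\bowtie}$, and $L$ is a \emph{lift} of $N$. If one class has $q\geq 2$ cells and the others are singletons, then $L$ is a \emph{split} of a cell of $N$ into $q$ cells.

The following lemma is \cite[Lemma 3.3]{S18}, without the assumption that the quotient is feed-forward.

\begin{lem}\label{lem:unique}
Two balanced colorings of a backward connected FFN with isomorphic quotients are equal.
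\end{lem}

\begin{proof}
Let $\pi_1,\pi_2:L\to N$ be surjections commuting with the $\sigma_i$, and let $C_m=\{e\}$. Every cell of $L$ is $w(e)$ for a word $w$ in the $\sigma_i$, so it suffices to show that $\pi_1(e)=\pi_2(e)$. There are words $w,w'$ with $\pi_1(e)=w\pi_2(e)$ and $\pi_2(e)=w'\pi_1(e)$. If $w$ is empty, we are done. Otherwise $\pi_1(e)=\pi_1((ww')^me)\in\pi_1(C_0)$ is fixed by every $\sigma_i$, and again $\pi_2(e)=\pi_1(e)$.
\end{proof}

\section{Feed-forward systems}\label{sec:ffs}

A smooth function $f(x_0,x_1,\dots,x_k,\lambda)$ defines on a network $L$ the system
\[
\dot x_c=f(x_c,x_{\sigma_1(c)},\dots,x_{\sigma_k(c)},\lambda),\qquad x_c\in\R .
\]
Subscripts on $f$ denote partial derivatives at the origin. Let $\mathcal V_0$ be the set of functions with $f(0,\dots,0,\lambda)\equiv0$ and $f_0=0$. This is the bifurcation condition \emph{associated with the internal dynamics}. The \emph{coupling vector} of $f$ is
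\[
a=(a_1,\dots,a_k)=(f_1,\dots,f_k).
\]
We put $a_A=\sum_{i\in A}a_i$ and write $[a]$ for the class of $a$ in the real projective space $\PP^{k-1}$. Let $\Sigma\subset\PP^{k-1}$ be the set of classes of vectors \emph{of one sign}, whose entries are all positive or all negative. A vector with a positive and a negative entry is \emph{mixed}.

A \emph{branch} is a sign $\delta=\pm1$ together with the germ of a continuous curve $b(\tau)$, $\tau\geq0$, such that $b(0)=0$ and $b(\tau)$ is an equilibrium for $\lambda=\delta\tau$. A curve of equilibria defined on both sides of $\lambda=0$ is treated through its two halves.

For $N=L/{\bowtie}$, the synchrony subspace $\Delta_{\bowtie}=\{x: c\bowtie c'\Rightarrow x_c=x_{c'}\}$ is invariant and carries the system defined by $f$ on $N$. A branch is \emph{new} if it does not lie in $\Delta_{\bowtie}$. In \cite{S18}, a branch is called lifted from $N$ if it lies in the synchrony subspace of some coloring with quotient $N$. By Lemma~\ref{lem:unique}, ``new'' means ``not lifted from $N$'' whenever $L$ is a backward connected FFN.

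Let $L$ be an FFN and let $\sum_ia_i\neq0$. The Jacobian at the origin is triangular, and its center subspace is $\{x:x_c=0\text{ for }c\in C_0\}$. The center subspace for $N$ is the intersection of this space with $\Delta_{\bowtie}$. The two dimensions differ by
\begin{equation}\label{eq:gamma}
\gamma(L,N)=|C\setminus C_0|-\#\{\text{classes of $\bowtie$ disjoint from }C_0\}.
\end{equation}

\section{Steady-state bifurcations for FFNs}\label{sec:bif}

\subsection{Generic functions}

The description of the branches requires certain sums of nested square roots to be nonzero. We first show that this is a generic condition.

For $a\in\R^k$ define finite lists $R_n,S_n$ of complex numbers, with repetitions, as follows. The list $R_0$ is $(1,-1)$. The list $S_n$ contains the sum $\sum_{i\in A}a_ir_i$ for each nonempty $A\subseteq\{1,\dots,k\}$ and each choice of entries $r_i$ of $R_n$. The list $R_{n+1}$ contains both square roots of each entry of $S_n$. Let $P_m(a)$ be the product of all entries of $S_0,\dots,S_m$.

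\begin{lem}\label{lem:poly}
The function $P_m$ is a nonzero homogeneous polynomial with integer coefficients. If $\omega\in\R^k$ has rationally independent coordinates, then the monomial $a^e$ of $P_m$ with the largest $\omega\cdot e$ has coefficient $\pm1$.
\end{lem}

\begin{proof}
Suppose that $\prod_{r\in R_n}(X-r)$ has coefficients in $\Z[a]$, as it does for $n=0$. The coefficients of $G_n(X)=\prod_{z\in S_n}(X-z)$ are symmetric polynomials over $\Z[a]$ in the entries of $R_n$, so they lie in $\Z[a]$. Also $\prod_{r\in R_{n+1}}(X-r)=G_n(X^2)$. By induction, $P_m\in\Z[a]$. Multiplying $a$ by $\kappa>0$ multiplies $R_n$ by $\kappa^{1-2^{-n}}$ and $S_n$ by $\kappa^{2-2^{-n}}$, so $P_m$ is homogeneous.

Put $a_i=T^{\omega_i}$ and let $T\to\infty$. We claim that each entry $r$ of $R_n$ satisfies $|r|/T^{\omega\cdot e}\to1$ for some rational vector $e\in[0,1[^k$. For $n=0$ take $e=0$. Assume the claim for $n$ and consider an entry $z=\sum_{i\in A}a_ir_i$ of $S_n$. In the exponent vector of $a_ir_i$, the $i$th coordinate is the only one that is at least $1$. The terms of $z$ therefore have distinct exponent vectors, and hence distinct growth rates. One term dominates, so $|z|/T^{\omega\cdot e'}\to1$ for a rational $e'\in[0,2[^k$. Taking square roots gives the claim for $n+1$.

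Consequently $|P_m(T^{\omega_1},\dots,T^{\omega_k})|/T^{\beta}\to1$ for some real $\beta$, which proves the remaining assertions.
\end{proof}

\begin{defi}
A function $f\in\mathcal V_0$ is \emph{generic for} an FFN with layers $C_0,\dots,C_m$ if $f_{00}f_{0\lambda}P_m(a)\neq0$. It is \emph{fully generic} if this holds for all $m$.
\end{defi}

The first condition is open and dense. The second excludes a null set of Taylor coefficients. Linear changes of scale in $x$ and $\lambda$ preserve $a$ and all synchrony subspaces. So from now on we assume that generic functions satisfy $f_{00}=-2$ and $f_{0\lambda}=1$.

\subsection{Branches associated with the internal dynamics}

\begin{defi}
A \emph{profile} for $a$ on an FFN consists of a sign $\delta=\pm1$ and pairs $(p_c,s_c)\in\Z\times\R$ with the following properties. For $c\in C_0$, $(p_c,s_c)=(-1,0)$. For $c\notin C_0$, put $\bar p_c=\max_ip_{\sigma_i(c)}$. If $\bar p_c=-1$, then $(p_c,s_c)$ is $(-1,0)$ or $(0,\delta)$. If $\bar p_c\geq0$, then
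\[
p_c=\bar p_c+1,\qquad s_c^2=Z_c:=\sum_{i:\;p_{\sigma_i(c)}=\bar p_c}a_is_{\sigma_i(c)}.
\]
\end{defi}

By induction, $s_c$ is an entry of $R_{p_c}$ when $p_c\geq0$, and $Z_c$ is an entry of $S_{\bar p_c}$. Hence $Z_c\neq0$ if $P_m(a)\neq0$.

The next result is a normalized form of \cite[Proposition 5.3]{S18}, whose method comes from \cite{RS13}. We include a proof to show that the genericity condition above is enough.

\begin{prop}\label{prop:profiles}
Let $f$ be generic for an FFN $L$. Branches correspond bijectively to profiles, in such a way that $b_c\equiv0$ if $p_c=-1$, and $b_c(\tau)=(s_c+o(1))\tau^{2^{-p_c}}$ otherwise.
\end{prop}

\begin{proof}
Since $\sum_ia_i\neq0$, the Implicit Function Theorem gives $b_c\equiv0$ on $C_0$. We solve for the other cells layer by layer. Near the origin, $x\mapsto f(x,y,\lambda)$ is strictly concave, with a maximum at a point $x^*=O(|y|+|\lambda|)$, and
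\begin{align*}
f(x^*,y,\lambda)&=\textstyle\sum_ia_iy_i+O(|y|^2+\lambda^2),\\
f(x,y,\lambda)&=f(x^*,y,\lambda)-(1+o(1))(x-x^*)^2 .
\end{align*}
Take $y_i=b_{\sigma_i(c)}(\tau)$ and $\lambda=\delta\tau$. If $\bar p_c=-1$, then $y=0$ and the two roots are $0$ and $\lambda+O(\lambda^2)$. If $\bar p_c\geq0$, the maximum value is $(Z_c+o(1))\tau^{2^{-\bar p_c}}$ with $Z_c\neq0$. For $Z_c<0$ there is no root. For $Z_c>0$ there are exactly two, namely $(\pm\sqrt{Z_c}+o(1))\tau^{2^{-\bar p_c-1}}$. Whenever they exist, the two roots are continuous and distinct for small $\tau>0$. They are therefore the only choices for $b_c$.
\end{proof}

For $N=L/{\bowtie}$, call a profile \emph{new} if $c\mapsto(p_c,\sign s_c)$ is not constant on some class of $\bowtie$.

\begin{coro}\label{coro:crit}
Let $L$ be an FFN with layers $C_0,\dots,C_m$, let $N=L/{\bowtie}$, and let $f$ be generic for $L$. A branch is new if and only if its profile is new. There is a set $U(L,N)$, which is a union of connected components of $\{P_m\neq0\}\subseteq\PP^{k-1}$, such that $f$ has a new branch if and only if $[a]\in U(L,N)$.
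\end{coro}

\begin{proof}
A new profile clearly gives a new branch. Suppose that the profile is not new, and let $c\bowtie c'$. We show that $b_c=b_{c'}$ by induction on $p_c=p_{c'}$. If this number is $-1$, both vanish. Otherwise corresponding inputs of $c$ and $c'$ agree by induction, so $b_c$ and $b_{c'}$ are the same root of the same equation.

Let $\kappa\neq0$ have sign $\epsilon$. A profile $(\delta,p_c,s_c)$ for $a$ gives the profile $(\epsilon\delta,p_c,\epsilon|\kappa|^{1-2^{-p_c}}s_c)$ for $\kappa a$. So the answer depends only on $[a]$. Along a path in $\{P_m\neq0\}$, a profile can be continued layer by layer, because each $Z_c$ varies continuously and never vanishes. This keeps every $(p_c,\sign s_c)$ fixed.
\end{proof}

We call $U(L,N)$ the \emph{region of new branches} of the lift.

\section{Lifts built from circuits}\label{sec:circ}

In this section $k\geq2$. We encode systems of quadratic equations in lifts, and nested square roots in those systems. Then we show that nested square roots can have arbitrary sign patterns.

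\subsection{Circuits}

\begin{defi}
A \emph{circuit} is a finite set of vertices divided into levels $V_0,\dots,V_n$, in which each $v\in V_l$ with $l\geq1$ has at most one input $\sigma_i(v)\in V_{l-1}$ of each type $i$. It is \emph{solvable at} $a$ if there are real numbers $y_v$ with $|y_v|=1$ on $V_0$ and
\begin{equation}\label{eq:circ}
y_v^2=\sum_ia_iy_{\sigma_i(v)}
\end{equation}
at all other vertices. Missing inputs contribute zero.
\end{defi}

Let $\kappa\neq0$ and $\nu>0$. Multiplying $y$ on $V_l$ by $\sign(\kappa)|\kappa|^{1-2^{-l}}\nu^{2^{-l}}$ gives a solution of \eqref{eq:circ} for $\kappa a$ with $|y_v|=\nu$ on $V_0$. So solvability depends only on $[a]$, and the common modulus on $V_0$ is immaterial. A disjoint union of circuits is solvable exactly when each of them is.

\begin{lem}\label{lem:lift}
Let $\Gamma$ be a circuit, $j\geq1$ and $q\geq2$. There are backward connected FFNs $L$ and $N$ such that $L$ is a split of a cell in the layer $C_j$ of $N$ into $q$ cells, and the following holds. If $f$ is generic for $L$ and $a$ is mixed, then $f$ has a new branch if and only if $\Gamma$ is solvable at $a$. The networks can be constructed in time polynomial in $k$, $j$, $q$ and the size of $\Gamma$.
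\end{lem}

\begin{proof}
A \emph{follower} of a cell $c$ is a new cell in the next layer all of whose inputs are $c$. Let each of $C_0,\dots,C_{j-1}$ have one cell, and let $C_j=\{c_1,\dots,c_q\}$. Add the following cells.
\begin{enumerate}
\item For each $r<q$, add followers $u_{r,1},\dots,u_{r,k}$ of $c_r$ and a follower $v_r$ of $c_{r+1}$. For each $i$, add a cell $d_{r,i}$ whose input of type $i$ is $v_r$ and whose other inputs are $u_{r,i}$.
\item Add a follower $z_0$ of $c_q$, and a follower $z_l$ of $z_{l-1}$ for $1\leq l\leq n$.
\item Place the level $V_l$ of $\Gamma$ in the layer $C_{j+1+l}$. The vertices of $V_0$ are followers of $c_1$. For $l\geq1$, each missing input of a vertex of $V_l$ is set to $z_{l-1}$.
\item Continue each cell that is not yet an input by a chain of followers, up to the last layer built so far. Then, while the last layer has several cells, group them in pairs and add a layer with one cell for each pair. This cell takes its input of type $1$ from one member of the pair and its other inputs from the other member. An unpaired cell gets a follower.
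\end{enumerate}
The result is a backward connected FFN $L$. The cells $c_1,\dots,c_q$ have the same inputs, so merging them is a balanced coloring. Its quotient $N$ is a backward connected FFN.

Suppose that there is a new profile. Each $c_r$ has a follower, so $\sign s_{c_r}=\sign\sum_ia_i$ whenever $p_{c_r}\geq0$. Hence the numbers $p_{c_r}$ are not all equal. As the $c_r$ have the same inputs, this forces $p_{c_r}\in\{-1,0\}$ for all $r$.

If $p_{c_r}=-1$ and $p_{c_{r+1}}=0$, then $p_{v_r}=1$ and $p_{u_{r,i}}\leq0$. This gives $s_{d_{r,i}}^2=a_is_{v_r}$ for every $i$, with $s_{v_r}\neq0$, which is impossible for mixed $a$. So $p_{c_r}$ is nonincreasing in $r$, and therefore $p_{c_1}=0$ and $p_{c_q}=-1$.

For $c\in C_{j+l}$ we have $p_c\leq l$. Put $y_c=s_c$ if $p_c=l$, and $y_c=0$ otherwise. By the definition of a profile, \eqref{eq:circ} holds at all cells beyond $C_j$. In particular $y$ vanishes at every $z_l$ and has modulus $\nu=|\sum_ia_i|^{1/2}$ on $V_0$. Thus $\Gamma$ is solvable.

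Conversely, take a solution of $\Gamma$ with modulus $\nu$ on $V_0$. Put $y_{c_1}=\delta=\sign\sum_ia_i$, and put $y_c=0$ at all cells that cannot be reached from $c_1$. Choose $y_{u_{1,i}}=\pm\nu$ so that $\sum_{i'\neq i}a_{i'}y_{u_{1,i}}\geq0$, and define $y_{d_{1,i}}$ by \eqref{eq:circ}.

It remains to treat the cells of step 4. An input of such a cell feeds no other cell, and its own equation involves only the square of its value. We may thus choose its sign so that its contribution is nonnegative. Layer by layer, this extends $y$ to a solution of \eqref{eq:circ} at all cells beyond $C_j$.

Set $(p_c,s_c)=(l,y_c)$ if $c\in C_{j+l}$ and $y_c\neq0$, and $(p_c,s_c)=(-1,0)$ at all other cells. The nonzero values on $C_{j+l}$ are entries of $R_l$. By genericity, a cell with a nonzero input has a nonzero value. So this is a profile, and it is new because $p_{c_1}\neq p_{c_q}$.
\end{proof}

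\subsection{Formulas}

For $i\neq i'$ let
\[
D_{ii'}=\{[a]:a_{i'}(a_i+a_{i'})<0\}.
\]
We work on $D_{12}$; the other cases follow by renaming the types. Points of $D_{12}$ are always normalized by
\[
a_1=1,\qquad a_2=-t,\qquad 0<t<1 .
\]

\begin{defi}
Let $\xi_1,\xi_2,\dots$ be variables with values $\pm1$. A \emph{formula} is an expression built from the atoms $1$ and $\ell_r=\sqrt{1-t\xi_r}$ by the operations
\[
\text{(F1) }\sqrt{|a_A|X},\qquad\text{(F2) }\sqrt{X+tY},\qquad\text{(F3) }\sqrt{X-tY},
\]
where $\emptyset\neq A\subseteq\{1,\dots,k\}$. We require all occurrences of the atoms $\ell_1,\ell_2,\dots$ to have the same depth in the tree of the expression. A formula is \emph{real} at $(a,\xi)$ if all its radicands are nonnegative.
\end{defi}

Note that (F1) includes $\sqrt X$ and $\sqrt{tX}$. Part (ii) of the next lemma will let us treat the sets $D_{ii'}$ independently of each other.

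\begin{lem}\label{lem:formula}
Given finitely many formulas, one can construct in polynomial time a circuit $\Gamma$ with the following properties.

\noindent(i) For $[a]\in D_{12}$, $\Gamma$ is solvable at $a$ if and only if there is a $\xi$ such that all the formulas are real at $(a,\xi)$.

\noindent(ii) If $a_2(a_1+a_2)>0$, then $\Gamma$ is solvable at $a$.
\end{lem}

\begin{proof}
Take one vertex for each variable and one for each node of each formula tree. A vertex for $\ell_r$ has the vertex $\xi_r$ as its input of type $2$, and a new vertex for the atom $1$ as its input of type $1$. At an operation, let $x$ and $x'$ be the vertices of $X$ and $Y$. For (F1), the inputs with types in $A$ are all $x$. For (F2) and (F3), the input of type $1$ is $x$ and that of type $2$ is $x'$.

The depth condition allows us to assign positive levels to all these vertices, with the variables on a common level. Join each vertex for a variable or for an atom $1$ to level $0$ by its own path of edges of type $1$. Call the vertices built so far \emph{main} vertices. We add further vertices that control their signs.
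\begin{itemize}
\item At each (F2) and (F3), add a vertex whose only input is $x$, of type $1$.
\item At each (F2), add a vertex whose only input is $x'$, of type $2$.
\item At each (F3), add a twin $x''$ with the same inputs as $x'$, and a vertex with input $x'$ of type $1$ and input $x''$ of type $2$.
\end{itemize}

(i) Let $y$ be a solution. The vertices for variables and atoms $1$ have modulus $1$, and the former define $\xi$. Since $t<1$, the input of type $1$ of a vertex for $\ell_r$ must have value $+1$. So that vertex has modulus $\ell_r$. The added vertices force $y_x\geq0$ at (F2) and (F3), and $y_{x'}\leq0$ at (F2). At (F3) they give $y_{x'}\geq ty_{x''}$ and $|y_{x''}|=|y_{x'}|$, so $y_{x'}\geq0$. By induction, every subformula is real and equals the modulus of its vertex.

Conversely, suppose that the formulas are real at $(a,\xi)$. Give the variables the values $\xi_r$, and the vertices preceding the end of each path the value $1$. Give each node the value of its subformula, with the sign just described if it feeds (F2), (F3) or an atom $\ell_r$, and with $a_Ay_x\geq0$ if it feeds (F1). Put $y_{x''}=y_{x'}$. The remaining added vertices have nonnegative right-hand sides in \eqref{eq:circ}, so we obtain a solution.

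(ii) Proceed level by level. Choose the sign of each main vertex so that its contribution to the main vertices it feeds is nonnegative. This is possible because only a variable can feed several main vertices, and it always does so by type $2$. Put $y_{x''}=y_{x'}$. The only right-hand sides left to check are the numbers $(a_1+a_2)y_{x'}$ arising at (F3). They are nonnegative because $a_2y_{x'}\geq0$ and $a_2(a_1+a_2)>0$.
\end{proof}

\subsection{Sign patterns of formulas}

Let $H\subset\PP^{k-1}$ be the union of the hyperplanes $a_i=0$ and $a_i+a_{i'}=0$. It is contained in $\{P_0=0\}$, so no generic function has $[a]\in H$.

\begin{lem}\label{lem:approx}
Let $K\subset D_{12}\setminus H$ be compact.

\noindent(i) Every constant $\kappa\in\,]0,1[$ is a uniform limit on $K$ of formulas without variables that are real on $K$.

\noindent(ii) If $K$ is the disjoint union of compact sets $K_+$ and $K_-$, then some formula without variables is real at every point of $K_+$ and at no point of $K_-$.
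\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of functions on $K$ given by formulas without variables whose radicands are all strictly positive on $K$. Let $\overline{\mathcal F}$ be the set of their strictly positive uniform limits. By continuity and compactness, $\overline{\mathcal F}$ is closed under (F1) with $|A|\leq2$, under (F2), and under (F3) when $X>tY$ on $K$.

\emph{Constants.} Iterating $X\mapsto\sqrt{tX}$ from $1$ gives $t^{1-2^{-n}}\in\mathcal F$. Hence $t\in\overline{\mathcal F}$, and
\[
E_n=\sqrt{t^{1-2^{-n}}-t}\in\mathcal F .
\]
Uniformly on $K$ we have $2^nE_n^2\to t\log(1/t)>0$, so $\log_2E_n=-n/2+O(1)$. Take $n=\lceil2^{h+1}\log_2(1/\kappa)\rceil$. Then $E_n^{2^{-h}}\in\mathcal F$ tends uniformly to $\kappa$ as $h\to\infty$. This proves (i).

\emph{Monomials.} Call a function $M=\prod_{l=1}^n|a_{A_l}|^{2^{-l}}$ with $1\leq|A_l|\leq2$ a monomial. Applying (F1) $n$ times to the constant $\kappa^{2^n}$ shows that
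\begin{equation}\label{eq:small}
\kappa M\in\overline{\mathcal F}\qquad(0<\kappa<1).
\end{equation}
Let $W$ be the closed linear span of the monomials in $C(K)$. Since $a_1=1$, we have $1\in W$, and $M|a_A|^{2^{-h}}$ is a monomial for all $h>n$ and $1\leq|A|\leq2$. Therefore
\[
M\log|a_A|=\lim_{h\to\infty}2^h\bigl(M|a_A|^{2^{-h}}-M\bigr)\in W .
\]
So $W$ is invariant under multiplication by each $\log|a_A|$, and it contains the unital algebra that these functions generate. This algebra separates the points of $K$, because $|a_i|$ and $|1+a_i|$ determine $a_i$. By the Stone--Weierstrass theorem, $W=C(K)$.

\emph{Sums.} Choose $g=\sum_{l=1}^r\mu_lM_l$, with monomials $M_l$ and real $\mu_l\neq0$, such that $g>0$ on $K_+$ and $g<0$ on $K_-$. For small $\varepsilon>0$ define
\[
Y_0=1,\qquad Y_l=\sqrt{Y_{l-1}-t\,\varepsilon\,2^{r-l+1}\mu_lM_l}\quad(1\leq l\leq r).
\]
Each $Y_l$ lies in $\overline{\mathcal F}$ by \eqref{eq:small}, using (F3) if $\mu_l>0$ and (F2) if $\mu_l<0$. Uniformly on $K$,
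\[
Y_l-1=\tfrac12(Y_{l-1}-1)-t\varepsilon2^{r-l}\mu_lM_l+O(\varepsilon^2).
\]
Hence $Y_r=1-\varepsilon tg+O(\varepsilon^2)$, that is,
\[
t-tY_r=\varepsilon t^2g+O(\varepsilon^2).
\]
Fix $\varepsilon$ so small that this function has the sign of $g$ on $K$. Take $X,Y\in\mathcal F$ close enough to $t$ and $Y_r$ that $X-tY$ also has the sign of $g$. Then $\sqrt{X-tY}$ is the formula required in (ii).
\end{proof}

\section{Lifting bifurcation problem on FFNs}\label{sec:lbp}

\subsection{Couplings of one sign}

The center subspace decides the problem for all feed-forward lifts exactly when the couplings have one sign. Part (i) below applies the argument of \cite[Proposition 6.5]{S18} to an arbitrary coloring.

\begin{prop}\label{prop:onesign}
(i) Let $L$ be an FFN, $N=L/{\bowtie}$, and $f$ generic for $L$. If $\gamma(L,N)=0$, there is no new branch. If $[a]\in\Sigma$, there are at least $\gamma(L,N)$ new branches.

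\noindent(ii) For all $k,q\geq2$ there is a backward connected feed-forward lift $L$ of an FFN $N$, with $\gamma(L,N)=q-1$, such that a function generic for $L$ has a new branch if and only if $[a]\in\Sigma$.
\end{prop}

\begin{proof}
(i) In each class choose a representative in the earliest possible layer. By \eqref{eq:gamma}, exactly $\gamma(L,N)$ cells outside $C_0$ are not representatives. If there are none, then $\bowtie$ merges only cells of $C_0$, where all branches vanish.

Now let $[a]\in\Sigma$, let $\delta$ be the common sign of the $a_i$, and let $c$ be one of those $\gamma(L,N)$ cells. Assign $(0,\delta)$ to $c$, and $(-1,0)$ to the cells that cannot be reached from $c$. At each remaining cell take the square root of sign $\delta$. All radicands are positive, so this is a profile. It is new because the representative of $c$ cannot be reached from $c$. Different cells $c$ give different profiles.

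(ii) Take a circuit with $V_0=\{v\}$ and $k$ vertices in $V_1$, the $i$th of which has only the input $v$, of type $i$. It is not solvable at any mixed $a$. Apply Lemma~\ref{lem:lift} and (i).
\end{proof}

The next example shows that $L$ must be assumed feed-forward in (i), even when $N$ is feed-forward and $L$ is backward connected.

\begin{exe}
Let $k=2$ and let $L$ be given by
\[
\begin{array}{c|cccccc}
c&1&2&3&4&5&6\\ \hline
\sigma_1(c)&1&1&3&1&3&4\\
\sigma_2(c)&1&1&2&2&1&5
\end{array}
\]
Merging $1,2,3$ gives an FFN $N$. Let $f\in\mathcal V_0$ be normalized as above, with $a_1a_2(a_1+a_2)\neq0$. The center subspaces for $L$ and $N$ have dimensions $4$ and $3$. On any branch $b_1=0$. If $b_2\neq0$, then $b_2=\lambda+o(\lambda)$ and $b_3=-(a_2/a_1)\lambda+o(\lambda)$. It follows that $b_4^2=a_2\lambda+o(\lambda)$ and $b_5^2=-a_2\lambda+o(\lambda)$, which is impossible. So $b_1=b_2=b_3=0$, and no such $f$ has a new branch.
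\end{exe}

\subsection{Couplings of both signs}

We come to the main result: outside $\Sigma$, the answer can be prescribed freely.

\begin{teo}\label{teo:univ}
Let $k\geq2$, $j\geq1$ and $q\geq2$. Let $K_+$ and $K_-$ be disjoint compact subsets of $\PP^{k-1}\setminus H$ with $K_-\cap\Sigma=\emptyset$. There are backward connected FFNs $L$ and $N$, where $L$ is a split of a cell in the layer $C_j$ of $N$ into $q$ cells, such that for every $f$ generic for $L$:

\noindent(i) if $[a]\in K_+\cup\Sigma$, then some branch of $f$ on $L$ is not lifted from $N$;

\noindent(ii) if $[a]\in K_-$, then all branches of $f$ on $L$ are lifted from $N$.
\end{teo}

\begin{proof}
The boundary of $D_{ii'}$ lies in $H$, so the sets $K_\pm\cap D_{ii'}$ are compact. By Lemma~\ref{lem:approx}, there is a formula for the pair $(i,i')$ that is real on $K_+\cap D_{ii'}$ and nowhere on $K_-\cap D_{ii'}$. If both sets are empty, take the formula $1$. Let $\Gamma_{ii'}$ be the circuit that Lemma~\ref{lem:formula} gives for this formula, and let $\Gamma$ be the disjoint union of the $\Gamma_{ii'}$ over all ordered pairs $i\neq i'$.

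Let $[a]\in K_+$. For each pair, either $[a]\in D_{ii'}$ or $a_{i'}(a_i+a_{i'})>0$. In both cases $\Gamma_{ii'}$ is solvable at $a$. Hence so is $\Gamma$.

Let $[a]\in K_-$. Then $a$ has two entries of opposite signs. Their moduli differ, since $[a]\notin H$. So $[a]$ lies in some $D_{ii'}$, and neither $\Gamma_{ii'}$ nor $\Gamma$ is solvable at $a$.

Apply Lemma~\ref{lem:lift} to $\Gamma$. This settles the case of mixed $a$. Since $\gamma(L,N)=q-1>0$, Proposition~\ref{prop:onesign}(i) settles the case $[a]\in\Sigma$. By Lemma~\ref{lem:unique}, the new branches are exactly those not lifted from $N$.
\end{proof}

In particular, for finitely many fully generic systems with pairwise nonproportional mixed coupling vectors, every pattern of answers occurs for some lift. We also obtain the following characterization, in which $\operatorname{vol}$ is the rotation-invariant probability measure on $\PP^{k-1}$.

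\begin{coro}\label{coro:measure}
For a measurable set $E\subseteq\PP^{k-1}$, $k\geq2$, the following are equivalent.

\noindent(i) For every $\varepsilon>0$ there are a backward connected FFN $L$ and a quotient $N$ with $\gamma(L,N)>0$ and $\operatorname{vol}(E\,\triangle\,U(L,N))<\varepsilon$.

\noindent(ii) $\operatorname{vol}(\Sigma\setminus E)=0$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:onesign}, each region in (i) contains almost all of $\Sigma$. So (i) implies (ii). If (ii) holds, choose compact sets $K_+\subseteq E\setminus H$ and $K_-\subseteq\PP^{k-1}\setminus(E\cup H\cup\Sigma)$ of total measure greater than $1-\varepsilon$, and apply Theorem~\ref{teo:univ}.
\end{proof}

By Corollary~\ref{coro:crit}, the regions $U(L,N)$ are semialgebraic. However, even very simple semialgebraic sets do not occur exactly. For $k=2$, call $x\neq0$ a \emph{threshold} if, for some FFN and some quotient of it, both answers occur for generic functions with $a_2/a_1$ arbitrarily close to $x$. Recall that an algebraic unit is an algebraic integer whose inverse is also an algebraic integer.

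\begin{prop}\label{prop:units}
(i) For every $k\geq2$, the set $\{[a]:a_1(a_1+2a_2)>0\}$ contains $\Sigma$ and does not agree almost everywhere with any $U(L,N)$.

\noindent(ii) For $k=2$, the thresholds form a dense subset of $]-\infty,0[$, and each of them is an algebraic unit.
\end{prop}

\begin{proof}
(i) The inclusion is clear. If the set agreed almost everywhere with some $U(L,N)$, then $P_m$ would vanish on the hyperplane $a_1+2a_2=0$, by Corollary~\ref{coro:crit}. By Gauss's lemma, $a_1+2a_2$ would divide $P_m$ in $\Z[a]$. For $\omega_2>\omega_1$, the coefficient in Lemma~\ref{lem:poly} would then be even, a contradiction.

(ii) There are no positive thresholds, by Proposition~\ref{prop:onesign}(i). Take two negative ratios different from $-1$ as the sets $K_+$ and $K_-$. Theorem~\ref{teo:univ} and Corollary~\ref{coro:crit} give a threshold between them whenever both ratios are fully generic. Such ratios are dense, so the thresholds are dense.

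By Corollary~\ref{coro:crit}, every threshold is a nonzero root of some $P_m(1,x)$. Apply Lemma~\ref{lem:poly} with $\omega_2>\omega_1$ and with $\omega_1>\omega_2$. Since $P_m$ is homogeneous, the highest and lowest nonzero coefficients of $P_m(1,x)$ are $\pm1$. So its nonzero roots are algebraic units.
\end{proof}

\begin{obs}
We do not know which units are thresholds. The proof shows that, for $k=2$, a function with $f_{00}f_{0\lambda}a_1a_2\neq0$ is fully generic whenever $a_2/a_1$ is not a unit. An example is $f=2x_1-x_2-x_0^2+\lambda x_0$.
\end{obs}

\subsection{Complexity of the lifting bifurcation problem}

Last, we show that the search in Corollary~\ref{coro:crit} cannot be replaced by a polynomial-time test, unless $\mathrm P=\mathrm{NP}$. We use two standard facts about conjunctions $\phi$ of clauses with three literals. Deciding whether $\exists u\,\phi(u)$ is NP-complete, and deciding whether $\forall w\,\exists u\,\phi(w,u)$ is $\Pi_2^p$-complete \cite{St76,W76}.

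\begin{teo}\label{teo:hard}
Consider as input a pair of backward connected FFNs $L$ and $N$, where $L$ is a split of a cell in the layer $C_1$ of $N$ into two cells.

\noindent(i) Fix a fully generic $f$. If $a$ has one sign, there is always a new branch. Otherwise, deciding whether there is a new branch is NP-hard.

\noindent(ii) Deciding whether every $f$ generic for $L$ has a new branch is NP-hard for each fixed $k\geq2$, and $\Pi_2^p$-hard when $k$ is part of the input.
\end{teo}

\begin{proof}
We work on $D_{12}$ and write $X*Y=\sqrt{X+tY}$. Let the Boolean variable $u_r$ be true when $\xi_r=-1$. Represent its literals by the following formulas, which are always real:
\[
\begin{array}{c|c|c|c}
\text{literal}&\text{formula}&\text{value if true}&\text{value if false}\\ \hline
u_r&\sqrt{\ell_r}&(1+t)^{1/4}&(1-t)^{1/4}\\[2pt]
\neg u_r&\sqrt{(1*1)-t\ell_r}&(\sqrt{1+t}-t\sqrt{1-t})^{1/2}&(1-t)^{1/2}(1+t)^{1/4}
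\end{array}
\]
In each row the true value exceeds the false one. The true values are at least $2^{-1/2}$, because $t\sqrt{1-t}\leq\sqrt{t(1-t)}\leq1/2$. The false values tend to $0$ as $t\to1$. For a clause whose literals have formulas $\Lambda_1,\Lambda_2,\Lambda_3$, put
\[
B=(\Lambda_1*\Lambda_2)*(\Lambda_3*\Lambda_3),\qquad G=B*B .
\]
The atoms $\ell_r$ in $G$ all have the same depth, and $G$ is strictly increasing in each of $\Lambda_1,\Lambda_2,\Lambda_3$.

(i) The first claim is Proposition~\ref{prop:onesign}(i). If $a$ is mixed, we may assume that $[a]\in D_{12}$. As $t$ is fixed, $G$ takes finitely many values, all positive. Applying $X\mapsto\sqrt{tX}$ to $G$ a fixed large number of times gives a formula $G'$ all of whose values are less than $t(1+t)$.

By Lemma~\ref{lem:approx}(i) with $K=\{[a]\}$, the values of real formulas without variables are dense in $]0,1[$. Iterating $X\mapsto X*X$ shows that they are dense in $]0,1+t[$. For each of the eight patterns of negations in a clause, we can therefore fix such a formula $Y$ so that $G'<tY$ when all three literals are false, and $G'>tY$ otherwise. Then $\sqrt{G'-tY}$ is real exactly when the clause is satisfied.

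Apply Lemmas~\ref{lem:formula} and \ref{lem:lift} to these formulas, one for each clause of $\phi(u)$. In polynomial time we obtain a lift on which $f$ has a new branch if and only if $\phi$ is satisfiable.

(ii) Consider a sentence $\forall w\,\exists u\,\phi(w,u)$ with universal variables $w_3,\dots,w_k$. Represent $w_i$ by $\sqrt{|a_i|}$ and $\neg w_i$ by $\sqrt{|a_1+a_i|}$, and define $G$ for each clause as above. Let $\Gamma$ be the circuit of the formulas $\sqrt{G-t\cdot1}$, and let $L$ and $N$ be given by Lemma~\ref{lem:lift}. We show that the sentence is true if and only if every $f$ generic for $L$ has a new branch.

Suppose that the sentence is true, and let $[a]\in D_{12}$. Declare $w_i$ true if $|a_i|\geq1/2$, and false otherwise; in the second case $|1+a_i|\geq1/2$. Choose $u$ so that $\phi(w,u)$ holds. Each clause now has a literal of value at least $2^{-1/2}$. Since $X*Y\geq\sqrt{t\max(X,Y)}$, we get
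\[
B\geq2^{-1/8}t^{3/4},\qquad G^2=(1+t)B\geq2^{7/8}t^{7/4}\geq t^2 .
\]
So $\Gamma$ is solvable on $D_{12}$. By Lemma~\ref{lem:formula}(ii), it is also solvable at all other generic vectors. Lemma~\ref{lem:lift} and Proposition~\ref{prop:onesign}(i) give a new branch for every $f$ generic for $L$.

Suppose that the sentence is false, and fix $w$ such that no $u$ satisfies $\phi(w,u)$. Let $t\to1$ from below. Let $a_i\to-1$ if $w_i$ is true, and $a_i\to0$ if $w_i$ is false. The values of all false literals tend to $0$. So there is a nonempty open subset of $D_{12}$ on which $G<t$ for every clause with three false literals. Every $\xi$ falsifies some clause, so $\Gamma$ is not solvable on this set. Choose $a$ in it with $P_m(a)\neq0$. Then $f=\sum_ia_ix_i-x_0^2+\lambda x_0$ is generic for $L$ and has no new branch.

This proves $\Pi_2^p$-hardness. For fixed $k\geq2$, the same construction applied to sentences without universal variables proves NP-hardness.
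\end{proof}

\end{document}
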